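\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prf}{\noindent{\bf Proof.\ }}
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Lyapunov functionals for the Vlasov-Poisson and Euler-Poisson
systems: a short proof along rescaled trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of J.~Dolbeault and G.~Rein on Lyapunov
functionals for the Vlasov-Poisson system. If the trajectories are rescaled
instead of the equation, their identity follows from one application of the
chain rule. The argument is the same in every dimension $d\ge2$, for both
signs of the interaction, and for the pressureless Euler-Poisson system.
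It uses no integration by parts, no change of time, and neither the
conservation of energy nor the virial identity.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} 35Q83, 35B40, 82C40.

\section{Introduction}

This note deals with the Vlasov-Poisson system (VP)
\[
\partial_tf+v\cdot\partial_xf-\partial_xU\cdot\partial_vf=0,\qquad
\Delta U=\eps\rho,\qquad \rho=\int_{\R^d}f\,dv,
\]
and with the pressureless Euler-Poisson system (EP)
\[
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_tu+(u\cdot\partial_x)u=-\partial_xU,\qquad \Delta U=\eps\rho,
\]
for $t\ge0$ and $x,v\in\R^d$, $d\ge2$. The particles repel each other if
$\eps=-1$ (plasma physics case) and attract each other if $\eps=+1$ (stellar
dynamics case). The potential is $U=-\eps\,G*\rho$, where
\[
G(x)=-\frac1{2\pi}\log|x|\quad(d=2),\qquad
G(x)=\frac{|x|^{2-d}}{(d-2)\,|S^{d-1}|}\quad(d\ge3).
\]

We work in the class for which the result is proved in \cite{DR}: a solution
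of (VP) is a nonnegative $C^1$ function with compact support in $(x,v)$,
locally uniformly in $t$. For (EP), $\rho\ge0$ and $u$ are $C^1$, and $\rho$
has compact support in the same sense. The total mass is $M=\int\rho\,dx$, and
we leave aside the trivial case $M=0$.

The main result of J.~Dolbeault and G.~Rein \cite[Theorem~4.2]{DR} attaches to
such a solution and to a scale factor $R(t)$ a functional $L(t)$, computes its
derivative exactly, and deduces a space-time estimate in the plasma physics
case. Our purpose is to shorten its proof. In Section~2 we rescale the
trajectories. In Section~3 we prove the theorem and its analogue for (EP), and
we correct two signs in the statement for $\eps=+1$. Section~4, on which
nothing else depends, removes the assumptions of smoothness and compact
support.

Identities of this kind go back to R.~Illner and G.~Rein \cite{IR} and
B.~Perthame \cite{P} for $d=3$, and to J.~Dolbeault \cite{D} for $d=2$. There
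are two established ways to obtain them. The first, carried out in two
versions in \cite{DR}, transforms the Vlasov equation and computes the energy
balance of the new equation by integrations by parts. For $d=2$ the slow decay
of the field then calls for a separate computation. Z.~Wang
\cite[Lemma~2.1]{W2} has recently used this route for $d=3$, $R=1+t$; see also
\cite[Proposition~2.1]{W1} for a related identity along a single
characteristic. The second way is a direct verification, cf.\
\cite[Remark~4.4]{DR}. One expands $L$, inserts the conservation of energy and
the formulas for the first two derivatives of $\int|x|^2\rho\,dx$, the last of
which takes a different form for $d=2$, and checks that the unwanted terms
cancel.

The proof below needs neither a transformed Vlasov equation nor these three
identities. It consists of a single computation, of the same length as the one
for the conservation of energy alone (see Remark~\ref{energy}). The
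logarithmic term in dimension two plays no part in it and appears only when
the result is written in the original variables.

The tools are classical. The position $x/R$ and the equation for $R$ are taken
from \cite{DR}. The momentum which we pair with $x/R$ is the comoving canonical
momentum of cosmology, and the cancellation which we use is the one behind the
Hamiltonian derivation of the Layzer-Irvine energy equation for point masses
\cite{L,Pe}. J.~K\"orner and G.~Rein \cite[Section~3.5]{KR} prove the
conservation of energy by integrating over pairs of characteristics. Our way
of discarding collisions is in the spirit of M.~Aizenman \cite{A}. What we add
is the observation that, put together, these ideas give the whole theorem in a
few lines.

\section{Time-dependent scalings of the trajectories}

Let $f$ be a solution of (VP). Since $\rho$ is $C^1$ with compact support,
$\partial_xU$ and $\partial_x^2U$ are continuous, and bounded on bounded time
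intervals. For $z\in\R^{2d}$ let $X=X(t,z)$ solve
$\ddot X=-\partial_xU(t,X)$ with $(X,\dot X)|_{t=0}=z$, and put
$d\mu=f(0,z)\,dz$. The flow $(X,\dot X)$ preserves volume and $f$ is constant
along it, so that
\begin{equation}\label{push}
\iint\varphi(x,v)\,f(t,x,v)\,dx\,dv=\int\varphi(X,\dot X)\,d\mu
\end{equation}
whenever either side is defined. A star will denote a second particle:
$X_*=X(t,z_*)$ and $d\mu_*=d\mu(z_*)$. By \eqref{push} the equation of motion
reads
\begin{equation}\label{newton}
\ddot X=\eps\int\nabla G(X-X_*)\,d\mu_* .
\end{equation}

The scale factor is the maximal positive solution, defined on $[0,T)$, of
\begin{equation}\label{req}
\ddot R=-\eps R^{1-d},\qquad R(0)=1,\quad\dot R(0)=0 .
\end{equation}
For $t>0$, $\dot R$ has the sign of $-\eps$. If $\eps=-1$, then
$1\le R\le1+t^2/2$ and $T=+\infty$. If $\eps=+1$, then $R\le1-t^2/2$ and
$T\le\sqrt2$.

We describe each particle by
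\[
\xi=\frac XR,\qquad p=R\dot X-\dot RX .
\]
Since $p$ is a Wronskian, its derivative $R\ddot X-\ddot RX$ contains no
velocity, and no friction term arises. In every dimension, $d=2$ included,
$\nabla G(x)=-x/(|S^{d-1}|\,|x|^d)$ is homogeneous of degree $1-d$. Hence
\eqref{newton} and \eqref{req} give
\begin{equation}\label{ham}
\dot\xi=R^{-2}p,\qquad
\dot p=\eps R^{2-d}\Bigl(\xi+\int\nabla G(\xi-\xi_*)\,d\mu_*\Bigr).
\end{equation}

\section{Lyapunov functionals}

Define
\begin{equation}\label{defL}
\Phi=\int|\xi|^2\,d\mu+\iint G(\xi-\xi_*)\,d\mu\,d\mu_*,\qquad
L=R^{d-4}\int|p|^2\,d\mu-\eps\,\Phi .
\end{equation}
By the chain rule, the oddness of $\nabla G$ and \eqref{ham},
\begin{equation}\label{chain}
\dot\Phi=2\int\Bigl(\xi+\int\nabla G(\xi-\xi_*)\,d\mu_*\Bigr)\cdot\dot\xi\,d\mu
=2\eps R^{d-4}\int p\cdot\dot p\,d\mu .
\end{equation}
Thus only the factor $R^{d-4}$ contributes to the derivative of $L$:
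\begin{equation}\label{key}
\dot L=(d-4)\,\dot R\,R^{d-5}\int|p|^2\,d\mu .
\end{equation}

Let us check that the singularity of $G$ does no harm in \eqref{chain}. On an
interval $[0,t]\subset[0,T)$ the quantities $\xi$, $\dot\xi$ and
\[
\int|\xi-\xi_*|^{1-d}\,d\mu_*=R^{d-1}\int|X-y|^{1-d}\rho(s,y)\,dy
\]
are bounded, uniformly in $s\in[0,t]$ and for $\mu$-almost all particles,
because $\rho$ is bounded and has compact support. Therefore
$\int_0^t|\xi-\xi_*|^{1-d}\,ds<\infty$ for almost every pair. Such a pair does
not collide, since $\xi=\xi_*$ at a time $s_0$ would give
$|\xi-\xi_*|\le C|s-s_0|$ and the integral would diverge. So
$G(\xi-\xi_*)$ is $C^1$ in time for almost every pair, and Fubini's theorem
yields \eqref{chain} integrated over $[0,t]$. The right-hand side of
\eqref{chain} is continuous in time, so \eqref{chain} holds pointwise.

In the original variables, \eqref{key} is the identity of Dolbeault and Rein.

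\begin{thm}\label{VP}
Let $d\ge2$ and $\eps=\pm1$. Let $f$ be a solution of (VP) with mass $M$, and
let $R$ be given by \eqref{req}. For $0\le t<T$ put
\[
K(t)=\iint\Bigl|v-\frac{\dot R}R\,x\Bigr|^2f\,dx\,dv
\]
and
\begin{equation}\label{Lx}
L(t)=R^{d-2}K+R^{d-2}\int\Bigl(U-\eps\frac{|x|^2}{R^d}\Bigr)\rho\,dx
-\eps\,\kappa M^2\log R,
\end{equation}
where $\kappa=\frac1{2\pi}$ for $d=2$ and $\kappa=0$ for $d\ge3$. Then
\begin{equation}\label{dL}
\frac{dL}{dt}=(d-4)\,\dot R\,R^{d-3}K .
\end{equation}
In particular $L$ is constant for $d=4$. For $d=2,3$ it is strictly decreasing
if $\eps=-1$ and strictly increasing if $\eps=+1$.

If $\eps=-1$, then $L\ge\ell_d$ on $[0,+\infty)$, where
$\ell_2=\frac{M^2}{4\pi}\bigl(1-\log\frac M{2\pi}\bigr)$ and $\ell_d=0$ for
$d\ge3$, and for $d=2,3$
\begin{equation}\label{str}
\int_0^{+\infty}\dot R\,R^{d-3}K\,dt\le\frac{L(0)-\ell_d}{4-d}<+\infty .
\end{equation}
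\end{thm}

\prf By \eqref{push} and the relation $G(x/R)=R^{d-2}G(x)+\kappa\log R$,
\[
\int|p|^2\,d\mu=R^2K,\qquad
\Phi=\int\Bigl(\frac{|x|^2}{R^2}-\eps R^{d-2}U\Bigr)\rho\,dx+\kappa M^2\log R .
\]
Hence \eqref{defL} and \eqref{Lx} define the same function, and \eqref{key} is
\eqref{dL}. The monotonicity follows from the sign of $\dot R$ and from $K>0$,
which holds because $\{v=\dot Rx/R\}$ is a null set.

Let $\eps=-1$, so that $L\ge\Phi$. For $d\ge3$ we have $G>0$ and $\Phi\ge0$.
For $d=2$ the inequality $\log s\le s-1$ with $s=2\pi|\xi-\xi_*|^2/M$ reads
\[
G(\xi-\xi_*)+\frac{|\xi-\xi_*|^2}{2M}\ge\frac{\ell_2}{M^2}.
\]
Integrating over both particles we get
$\Phi-\frac1M\bigl|\int\xi\,d\mu\bigr|^2\ge\ell_2$. Finally, \eqref{str}
follows by integrating \eqref{dL}. \prfe

The constant $\ell_2$ is the one found in \cite{DR}. The pointwise inequality
above is the tangent-line form of the argument given there, which combines
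Jensen's inequality with an optimization.

\begin{rem}\rm
For $\eps=-1$, Theorem~\ref{VP} contains every assertion of
\cite[Theorem~4.2]{DR}. That statement does not restrict $\eps$ when it calls
$L$ decreasing for $d=2,3$, nor when it gives the logarithmic term as
$+\frac{M^2}{2\pi}\log R$. For $\eps=+1$ both signs must be reversed, as we
have done. Indeed $\dot R<0$ in that case, so that \eqref{dL} makes $L$
increase. For $d=2$ the functional with the sign $+$ equals
$L+\frac{M^2}\pi\log R$. Its derivative
$\frac{\dot R}R\bigl(\frac{M^2}\pi-2K\bigr)$ differs from the right-hand side
of \eqref{dL}, and is positive for small $t>0$ if $K(0)>\frac{M^2}{2\pi}$.
\end{rem}

\begin{rem}\label{energy}\rm
Identity \eqref{key} holds for every positive solution of
$\ddot R=-\eps cR^{1-d}$, $c\in\R$, if $|\xi|^2$ is replaced by $c|\xi|^2$ in
$\Phi$. The only change in \eqref{ham} and \eqref{chain} is that the term
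$\xi$ becomes $c\,\xi$. For $c=0$, the choice $R=1$ gives the conservation of
energy, and the choice $R=t$, $d=3$ gives the identity of \cite{IR,P}.
\end{rem}

The Vlasov equation entered only through \eqref{push} and \eqref{newton}. The
result for (EP), which is \cite[Theorem~4.5]{DR}, therefore needs no new
computation.

\begin{thm}\label{EP}
The conclusions of Theorem~\ref{VP} hold for a solution $(\rho,u)$ of (EP),
with
\[
K(t)=\int\Bigl|u-\frac{\dot R}R\,x\Bigr|^2\rho\,dx
\]
and with monotonicity understood in the non-strict sense.
\end{thm}

\prf Let $\dot X=u(t,X)$, $X(0,z)=z\in\R^d$, and $d\mu=\rho(0,z)\,dz$. By the
continuity equation, a trajectory which meets $\{\rho>0\}$ stays in this set,
forward and backward in time, and so exists for all $t\ge0$. Thus
$X(t,\cdot)$ is a diffeomorphism of $\{\rho(0,\cdot)>0\}$ onto
$\{\rho(t,\cdot)>0\}$, with $\rho(t,X)\det\partial_zX=\rho(0,z)$. This is
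\eqref{push} for $f=\rho\,\delta(v-u)$. The equation for $u$ says that
$\ddot X=-\partial_xU(t,X)$, which is \eqref{newton}. The proof above now
applies, with $K\ge0$ in place of $K>0$. \prfe

\section{Weak solutions}

It is indicated in \cite{DR} that the estimates carry over to less regular
solutions by approximation, possibly as inequalities. Since we never
differentiated $f$ in Section~3, we obtain the identity itself under an
integrability condition.

\begin{prop}\label{weak}
Let $t_1<T$, and let $f(t)$, $0\le t\le t_1$, be a narrowly continuous family
of nonnegative measures of mass $M$ on $\R^{2d}$ whose spatial densities
$\rho(t)$ are bounded in $L^{3d/(d+2)}(\R^d)$. Suppose that $f$ solves the
Vlasov equation in the sense of distributions, with
$\partial_xU=-\eps\nabla G*\rho$, and that
\[
\int_0^{t_1}\!\!\iint|v|^2\,df(t)\,dt+\iint(|x|^2+|v|^2)\,df(0)
+\int\bigl(|G|*\rho(0)\bigr)\,\rho(0)\,dx<\infty .
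\]
Then \eqref{dL} holds on $[0,t_1]$, and $L\ge\ell_d$ if $\eps=-1$.
\end{prop}

\prf Put $h=|\nabla G|*\rho\ge|\partial_xU|$. The Hardy-Littlewood-Sobolev
inequality $\|h\|_{3d/(d-1)}\le C\|\rho\|_{3d/(d+2)}$ and H\"older's
inequality give
\begin{equation}\label{hls}
\int h^2\rho\,dx\le C\,\|\rho\|_{3d/(d+2)}^3 .
\end{equation}
We use the superposition principle \cite[Theorem~8.2.1]{AGS}: if a narrowly
continuous family of probability measures $m_t$ solves
$\partial_tm+\operatorname{div}(bm)=0$ for a Borel field $b$ with
$\int_0^{t_1}\!\int|b|^2\,dm_t\,dt<\infty$, then the $m_t$ are the time
marginals of a probability measure on the absolutely continuous integral
curves of $b$. Applied to $f/M$ and $b=(v,-\partial_xU)$, it provides a measure
$\mu$ of mass $M$ on trajectories for which \eqref{push} holds for all $t$ and
\eqref{newton} holds almost everywhere.

By \eqref{hls}, $A=\int_0^{t_1}h(s,X)\,ds$ belongs to $L^2(\mu)$. So does
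$\sup_s(|X|+|\dot X|)$, which is at most $C(|X(0)|+|\dot X(0)|+A)$. By the
Cauchy-Schwarz inequality, the functions $|\xi|\,|\dot\xi|$, $|p|\,|\dot p|$
and $|\xi-\xi_*|^{1-d}(1+|\dot\xi|)$ are therefore integrable with respect to
$ds\,d\mu\,d\mu_*$. This is all that was used to exclude collisions and to
apply Fubini's theorem in Section~3. Hence $L$ is absolutely continuous and
\eqref{key} holds almost everywhere. Its right-hand side is continuous by
dominated convergence, so it holds everywhere. The passage to \eqref{dL} and
the lower bound are unchanged. \prfe

A bounded $f$ with a bounded velocity moment of order $k$ has $\rho$ bounded in
$L^1\cap L^{(d+k)/d}$. The condition on $\rho$ thus holds for bounded $f$ with
bounded kinetic energy if $d=2$, and with a bounded moment of order $12/5$ if
$d=3$.

\end{document}
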